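\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\sk}{\par\smallskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\bs}{\par\bigskip}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Qtr}{\Q^{\rm tr}}
\newcommand{\Qcm}{\Q^{\rm cm}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Tot}{{\rm Tot}}
\newcommand{\sign}{{\rm sign}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\bu}{{\scriptscriptstyle\bullet}}
\newcommand{\ov}{\overline}
\newcommand{\ges}{\geqslant}

\begin{document}
\title{Real homotopy types and signatures of conjugate varieties}
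\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the automorphisms of $\C$ which preserve the real cohomology algebra of every smooth projective variety: they are exactly those fixing all totally real algebraic numbers. Such an automorphism preserves the real homotopy type of every variety which is either smooth quasi-projective or compact. We also prove that the signature of a smooth non-compact variety can change under conjugation, and we describe all its possible variations. It depends only on the restriction of the automorphism to a totally real number field, it is constant modulo $8$, and there is no other constraint in any even dimension at least $4$.
\end{abstract}
\maketitle

\centerline{\bf Introduction}
\msn
J.-P.~Serre \cite{Se1} discovered that the topology of a complex algebraic variety is not determined by its underlying scheme. For $\si\in\Aut(\C)$, the {\it conjugate variety}
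$$X^{\si}:=X\otimes_{\C,\si}\C$$
is obtained by applying $\si$ to the coefficients of the equations of $X$. In his examples $X$ is smooth projective, and the fundamental groups of $X$ and $X^{\si}$ are different, see also \cite{Ab}. On the other hand, \'etale and algebraic de Rham cohomology provide isomorphisms of graded $K$-algebras
$$H^{\bu}(X,K)\cong H^{\bu}(X^{\si},K)\quad\hbox{for}\quad K=\Q_{\ell},\ \C.\leqno(1)$$
\sk
The only completion of $\Q$ missing from (1) is $\R$. Answering a question of Grothendieck, F.~Charles \cite{Ch} showed that (1) can fail for $K=\R$, and S.~Schreieder \cite{Sch} found simply connected examples. These constructions use the action of $\si$ on imaginary quadratic or cyclotomic fields. They leave the problem of deciding {\it for which} $\si$ the real analogue of (1) is true. If $\si$ acts on $\ov{\Q}$ as the identity or as complex conjugation, then $X$ and $X^{\si}$ are homeomorphic. We know of no earlier positive result, valid for all smooth projective varieties, for any other $\si$.
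\sk
There is a parallel problem for the signature. For a smooth connected variety $U$ of even dimension $n$, let $\sign(U)$ be the signature of the possibly degenerate {\it intersection form} on $H^n_c(U,\Q)$. If $U$ is projective, the Hodge index theorem expresses it by Hodge numbers, so it is invariant under conjugation. For non-compact $U$, I.~Shimada \cite{Sh} showed that the integral intersection form can change, but his conjugate lattices have the same signature.
\sk
Let $\Qtr\subset\C$ be the field of {\it totally real} algebraic numbers. The two problems have the same answer.
\msn
{\bf Theorem~1.} {\it For $\si\in\Aut(\C)$, the following conditions are equivalent.
\sk\noindent
{\rm(a)} The restriction of $\si$ to $\Qtr$ is the identity.
\sk\noindent
{\rm(b)} The varieties $X$ and $X^{\si}$ have the same real homotopy type whenever $X$ is smooth quasi-projective, or compact with arbitrary singularities.
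\sk\noindent
{\rm(c)} The graded algebras $H^{\bu}(X,\R)$ and $H^{\bu}(X^{\si},\R)$ are isomorphic for every smooth projective $X$.
\sk\noindent
{\rm(d)} We have $\sign(U)=\sign(U^{\si})$ for every smooth connected quasi-projective $U$ of even dimension.
\sk\noindent
If {\rm(a)} fails, then {\rm(c)} fails in dimension $7$, and {\rm(d)} fails in dimension $4$.}
\ms
Real homotopy type is meant in the sense of Sullivan, see 1.4 below. It determines the real Massey products and, for connected $X$, the real Malcev Lie algebra of the fundamental group.
\sk
For a finitely generated field $k$ of characteristic $0$, let $k^{\rm tr}\subset k$ be the subfield of totally real algebraic elements. It is a number field.
\msn
{\bf Corollary~1.} {\it Let $X$ be a variety over $k$ which is smooth quasi-projective or proper. The real homotopy type of $X\otimes_{k,\iota}\C$ depends only on the restriction of the embedding $\iota:k\to\C$ to $k^{\rm tr}$. If $X$ is smooth, quasi-projective, geometrically connected and of even dimension, the same holds for the isometry class of the rational intersection form.}
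\ms
Thus at most $[k^{\rm tr}:\Q]$ real homotopy types occur. For instance, the real and the non-real embeddings of $\Q(\sqrt[3]{2})$ always give the same one. This has no integral analogue: one of Serre's examples is defined over the Hilbert class field of $\Q(\sqrt{-23})$, for which $k^{\rm tr}=\Q$.
\sk
For the signature we can say exactly how it varies.
\msn
{\bf Theorem~2.} {\it Let $n\ges4$ be even, and $s:\Aut(\C)\to\Z$ a function. There is a smooth connected quasi-projective variety $U$ of dimension $n$ with
$$\sign(U^{\si})=s(\si)\quad\hbox{for all}\ \ \si\in\Aut(\C)\leqno(2)$$
if and only if the following two conditions hold.
\sk\noindent
{\rm(i)} For some totally real number field $F\subset\C$, the value $s(\si)$ depends only on $\si|_F$.
\sk\noindent
{\rm(ii)} The function $s$ is constant modulo $8$.}
\ms
The bound on $n$ is sharp, since the signature of a smooth surface is invariant, see Remark~1.5 below.
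\sk
The positive assertions come from a statement about polarized Hodge structures. Put $\Qcm:=\Qtr(i)$. The terminology on tensors is explained in 1.1.
\msn
{\bf Proposition~1.} {\it Let $(V,Q)$, $(V',Q')$ be polarized $\Q$-Hodge structures, with families of Hodge tensors $(t_{\alpha})$, $(t'_{\alpha})$. Assume that $\si$ fixes $\Qcm$ pointwise, and that there is a $\si$-semilinear bijection $V_{\C}\to V'_{\C}$ which preserves the weights and the Hodge filtrations, and sends $Q,t_{\alpha}$ to $Q',t'_{\alpha}$. Then there is an isomorphism of real Hodge structures $V_{\R}\to V'_{\R}$ sending $Q,t_{\alpha}$ to $Q',t'_{\alpha}$.}
\ms
The polarization is used twice, and both uses have precedents. First, it forces the conjugacy class of the Hodge cocharacter to be defined over $\Qcm$. This is familiar for reflex fields of Shimura data \cite{De1}, and a corresponding descent for the Hodge numbers of motives is found in \cite{Pa}. Second, it allows us to correct a complex isomorphism by a positive square root so that it becomes real. This is a polar decomposition argument. It is used in \cite[2.1]{FPS} to identify two polarizations of one real Hodge structure, and in the Tannakian theory of polarizations, see \cite[\S\S4--5]{DM}.
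\sk
Applying Proposition~1 to algebraic de Rham cohomology, we obtain a real counterpart of the $\ell$-adic comparison isomorphism.
\msn
{\bf Theorem~3.} {\it Assume that $\si$ fixes $\Qcm$ pointwise. One can choose isomorphisms of graded algebras
$$u_X:H^{\bu}(X,\R)\longrightarrow H^{\bu}(X^{\si},\R)\leqno(3)$$
for all smooth projective varieties $X$, so that they preserve the Hodge decompositions, commute with pull-backs and Gysin morphisms, and send the class of each algebraic cycle $Z$ to that of $Z^{\si}$.}
\ms
The choice is not canonical. What matters is that it is made for all varieties at once, since this lets us pass to open and singular varieties.
\sk
The negative assertions all come from one family of threefolds. Let $R$ be a finite product of totally real number fields, and $T:=\Hom(R,\R)$ the set of ring homomorphisms. The group $\Aut(\C)$ acts on $T$ by composition.
\msn
{\bf Proposition~2.} {\it Assume $\dim_{\Q}R\ges3$, and let $\ep:T\to\{\pm1\}$ be any function. There are a smooth connected projective threefold $X$ and a $\Q$-linear map $R\ni a\mapsto\ell_a\in\NS(X)_{\Q}$ such that, for all $\si\in\Aut(\C)$ and $a\in R\otimes\R$, the quadratic form $x\mapsto\int x^2\ell_a^{\si}$ on $H^2(X^{\si},\R)$ has signature
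$$2\sum_{v\in T}\ep(\si^{-1}v)\,\sgn\,v(a).\leqno(4)$$
Moreover the $\ell_a$ are pull-backs under a smooth morphism with connected fibers from $X$ onto a smooth projective surface, and $\ell_1$ is the pull-back of an ample class.}
\ms
Here $a\mapsto\ell_a^{\si}\in H^2(X^{\si},\R)$ is defined by conjugation for $a\in R$, and is then extended $\R$-linearly. The threefold is a free quotient of a product, as in \cite{Se1}. Comparing two complex multiplications to produce a sign goes back to \cite{Ch}. To make the $\ell_a$ visible in an abstract cohomology algebra we use blow-ups, following the idea of C.~Voisin \cite{Vo} which is also employed in \cite{Ch}, \cite{Sch}.
\sk
We do not decide whether $\R$ can be replaced by $\Q$ in Theorem~1\,(b), (c). Under condition (a), the two rational cohomology algebras become isomorphic over every completion of $\Q$, so only a failure of the Hasse principle could distinguish them. Varieties which are both singular and non-compact are not treated.
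\sk
Section~1 collects what is needed about Hodge structures, real homotopy types and intersection forms. Section~2 contains the proofs, beginning with that of Proposition~1.
\msn
{\bf Conventions.} (i) Varieties are reduced separated schemes of finite type, over $\C$ unless another field is named. Their cohomology is singular cohomology for the classical topology.
\sk
(ii) We have $(X^{\si})^{\tau}=X^{\tau\si}$. Complex conjugation is denoted by $c$. The variety $X^c$ is canonically homeomorphic to $X$, and for smooth $X$ of dimension $n$ this multiplies the orientation by $(-1)^n$.
\sk
(iii) The signature of a real quadratic form is the number of positive squares minus the number of negative ones. We put $\sgn\,0=0$.

\bs\bs
\centerline{\bf 1. Preliminaries}
\bs\noindent
This section fixes the notation, proves three lemmas, and states the results quoted from the literature.
\msn
{\bf 1.1.~Hodge tensors.} A $\Q$-Hodge structure $V$ is allowed to be a finite direct sum of pure ones of different weights. Put
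$$V^m:=\bigoplus_{p-q=m}V^{p,q},\qquad V^{\ges m}:=\bigoplus_{m'\ges m}V^{m'}.$$
Let $\nu$ be the cocharacter of ${\rm GL}(V_{\C})$ such that $\nu(z)$ acts on $V^m$ by $z^m$. The Weil operator $C:=\nu(i)$ is real, since $\ov{V^m}=V^{-m}$. On the part of weight $w$ we have $F^p=V^{\ges2p-w}$. So a map preserving the weights and the Hodge filtrations preserves the filtrations $V^{\ges m}$.
\sk
A {\it polarization} $Q$ is an orthogonal sum of polarizations of the pure parts. The signs are chosen so that
$$\langle x,y\rangle:=Q(Cx,\ov y)\leqno(1.1.1)$$
is a positive definite Hermitian form on $V_{\C}$, called the {\it Hodge metric.}
\sk
A {\it Hodge tensor} is an element of some $V^{\otimes r}\otimes(V^{\vee})^{\otimes r'}$ which is fixed by $\nu$. It is rational by definition. Examples are $Q$, the projectors onto the pure parts, rational classes of type $(p,p)$, and morphisms of Hodge structures $V^{\otimes r'}\to V$.
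\sk
A $\si$-semilinear bijection $\beta:V_{\C}\to V'_{\C}$ acts on linear forms by $\lambda\mapsto\si\circ\lambda\circ\beta^{-1}$, and hence on all tensors. The semilinear automorphism $1\otimes\si$ of $V_{\C}=V\otimes_{\Q}\C$ fixes every rational tensor.
\msn
{\bf 1.2.~Cocharacters.} Let $G\subset{\rm GL}(V)$ be the subgroup fixing a family of Hodge tensors which contains $Q$. It is an algebraic group over $\Q$, not necessarily connected, and $\nu$ is a cocharacter of $G_{\C}$. The group $\Aut(\C)$ acts on the cocharacters $\lambda$ of $G_{\C}$ by
$${}^{\si}\!\lambda(z):=(1\otimes\si)\circ\lambda(\si^{-1}z)\circ(1\otimes\si)^{-1}.$$
The weight spaces of ${}^{\si}\!\lambda$ are the images under $1\otimes\si$ of those of $\lambda$.
\msn
{\bf Lemma~1.2a.} {\it If $\si$ fixes $\Qcm$ pointwise, then ${}^{\si}\!\lambda$ is conjugate to $\lambda$ under $G(\C)$ for every cocharacter $\lambda$.}
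\msn
{\it Proof.} Let $\mathcal C$ be the set of $G(\C)$-conjugacy classes of cocharacters. The group $G$ has a maximal torus defined over $\Q$, see \cite[18.2]{Bo}. This torus splits over a number field, and its cocharacters meet every class. So the action of $\Aut(\C)$ on $\mathcal C$ comes from a {\it faithful} action of ${\rm Gal}(L/\Q)$, for some finite Galois extension $L\subset\C$ of $\Q$. We must show that $L\subset\Qcm$.
\sk
Since $G$ preserves $Q$ and $C\in G(\R)$, the adjoint of $g\in G(\C)$ for the Hodge metric is
$$g^*=C\,\ov g^{\,-1}C^{-1}\in G(\C).\leqno(1.2.1)$$
In an algebraic subgroup of ${\rm GL}(V_{\C})$ stable under adjoints, the unitary elements form a maximal compact subgroup $K$, and every compact subgroup is conjugate to a subgroup of $K$, see \cite{Mos} and \cite[XV.3.1]{Ho}. Each class in $\mathcal C$ therefore contains a cocharacter $\lambda$ with $\lambda(S^1)\subset K$. By (1.2.1) we have $\ov g=C^{-1}gC$ for $g\in K$. Hence
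$${}^c\lambda(z)=\ov{\lambda(\ov z)}=C^{-1}\lambda(z)^{-1}C$$
for $|z|=1$, and then for all $z\in\C^*$. Thus $c$ acts on $\mathcal C$ by inversion.
\sk
Inversion commutes with the action of $\Aut(\C)$, so $c$ is central in ${\rm Gal}(L/\Q)$. This means that $\tau(\ov x)=\ov{\tau(x)}$ for all $x\in L$ and $\tau\in\Aut(\C)$. Consequently $x+\ov x$ and $i(x-\ov x)$ are totally real, and $x\in\Qtr(i)$. Lemma~1.2a follows.
\msn
{\bf Lemma~1.2b.} {\it Let $\lambda,\lambda'$ be cocharacters of $G_{\C}$, with weight spaces $V_{\lambda}^m$, $V_{\lambda'}^m$. If $V_{\lambda}^{\ges m}=V_{\lambda'}^{\ges m}$ for all $m$, then $\lambda$ and $\lambda'$ are conjugate under $G(\C)$.}
\msn
{\it Proof.} Write $x\in V_{\lambda}^m$ as $\sum_{m'\ges m}x_{m'}$ with $x_{m'}\in V_{\lambda'}^{m'}$. Then
$$\lambda'(z)\lambda(z)^{-1}x=\sum_{m'\ges m}z^{m'-m}x_{m'}\longrightarrow x_m\qquad(z\to0).$$
So $g:=\lim_{z\to0}\lambda'(z)\lambda(z)^{-1}$ exists and maps $V_{\lambda}^m$ to $V_{\lambda'}^m$. It is invertible, because it induces the identity on the graded quotients of the common filtration. It belongs to $G(\C)$, which is closed in ${\rm GL}(V_{\C})$. We get $g\lambda g^{-1}=\lambda'$, as required.
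\msn
{\bf 1.3.~Conjugation and de Rham cohomology.} Let $X$ be smooth, connected and projective of dimension $n$, with an ample class $h$. Let $P^j\subset H^j(X,\Q)$ be the primitive part. Define $Q$ on $H^{\bu}(X,\Q)$ by making the Lefschetz components $h^rP^j$ mutually orthogonal and setting
$$Q(h^rx,h^ry):=(-1)^{j(j-1)/2}\int_Xh^{n-j}xy\qquad(x,y\in P^j,\ \ 0\leqslant r\leqslant n-j).\leqno(1.3.1)$$
This is a polarization by the Hodge--Riemann relations. We polarize $H^{\bu}(X^{\si},\Q)$ in the same way using $h^{\si}$.
\sk
Base change for algebraic de Rham cohomology gives a $\si$-semilinear bijection from $H^{\bu}(X,\C)$ to $H^{\bu}(X^{\si},\C)$. It preserves degrees, products and Hodge filtrations, and commutes with pull-backs. For a cycle $Z$ of codimension $p$ it sends $(2\pi i)^p[Z]$ to $(2\pi i)^p[Z^{\si}]$, see \cite[\S1]{De3}. Fix a square root $\kappa$ of $\si(2\pi i)/2\pi i$, and multiply this bijection by $\kappa^j$ in degree $j$. The resulting semilinear bijection
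$$\beta_X:H^{\bu}(X,\C)\to H^{\bu}(X^{\si},\C)\leqno(1.3.2)$$
still preserves degrees, products and Hodge filtrations, and commutes with pull-backs. It now sends $[Z]$ to $[Z^{\si}]$. Taking for $Z$ a point, we get $\int\beta_X(x)=\si(\int x)$. Since also $\beta_X(h)=h^{\si}$, it carries the polarization of $X$ to that of $X^{\si}$.
\msn
{\bf 1.4.~Real homotopy types.} Let $\A(X)$ be Sullivan's commutative differential graded algebra of polynomial forms with real coefficients on the space $X$, see \cite[\S10]{FHT}. The {\it real homotopy type} of $X$ is the class of $\A(X)$ up to chains of quasi-isomorphisms of such algebras. We denote this equivalence by $\simeq$.
\sk
Assume first that $X$ is compact. By Chow's lemma and resolution of singularities, it has a proper hypercovering $X_{\bu}\to X$ by smooth projective varieties, and cohomological descent holds for it, see \cite[5.3 and 6.2]{De2}. Let $\Tot$ be the Thom--Whitney functor from cosimplicial commutative differential graded algebras to commutative differential graded algebras \cite{Na}. It is naturally quasi-isomorphic to the usual total complex. Hence it preserves termwise quasi-isomorphisms, and $\A(X)\to\Tot\,\A(X_{\bu})$ is a quasi-isomorphism.
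\sk
On smooth manifolds, $\A$ is joined to the de Rham algebra by a natural chain of quasi-isomorphisms \cite[\S11]{FHT}. On compact K\"ahler manifolds, the de Rham algebra is joined to its cohomology through ${\rm Ker}\,d^c$, naturally for holomorphic maps \cite[\S6]{DGMS}. Therefore
$$\A(X)\simeq\Tot\,H^{\bu}(X_{\bu},\R).\leqno(1.4.1)$$
\sk
Assume next that $U$ is smooth quasi-projective. Write $U=Y\setminus D$, where $Y$ is smooth projective and $D=\bigcup_jD_j$ is a divisor with simple normal crossings. Put $D_I:=\bigcap_{j\in I}D_j$ and $D_{\emptyset}:=Y$. The {\it Gysin algebra} is
$$M(Y,D):=\bigoplus_IH^{\bu}(D_I,\R)\,e_I,$$
where the $e_I$ are the exterior monomials in generators $e_j$ of degree $1$. Products are formed by restriction to $D_{I\cup J}$ and cup product. The differential is the alternating sum of the Gysin morphisms for $D_I\subset D_{I\setminus\{j\}}$. Morgan's theorem \cite[\S\S9--10]{Mor} states that
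$$\A(U)\simeq M(Y,D).\leqno(1.4.2)$$
See also \cite{CH} for a proof over $\Q$ with no nilpotence hypothesis.
\msn
{\bf 1.5.~Intersection forms.} Let $U=Y\setminus D$ be as above, connected and of even dimension $n$. Its intersection form is the pull-back of that of $Y$ under $H^n_c(U)\to H^n(Y)$. The image of this map is the kernel of the restriction to $D$. By \cite[8.2.7]{De2}, it equals
$$W:={\rm Ker}\Bigl(H^n(Y,\R)\to\bigoplus_jH^n(D_j,\R)\Bigr).\leqno(1.5.1)$$
So $\sign(U)$ is the signature of the intersection form of $Y$ restricted to $W$.
\msn
{\bf Lemma~1.5.} {\it For any $\si\in\Aut(\C)$, we have $\sign(U)\equiv\sign(U^{\si})$ modulo $8$. If the two signatures are equal, the rational intersection forms are isometric.}
\msn
{\it Proof.} The \'etale cohomology groups $H^n_c(-,\Q_{\ell}(n/2))$ of $U$ and $U^{\si}$ are canonically isomorphic, compatibly with their pairings to $\Q_{\ell}$. So the two rational forms become isometric over every $\Q_{\ell}$. Their radicals have the same dimension, and we divide by them. The second assertion is then the Hasse--Minkowski theorem, see \cite[Ch.~IV]{Se2}.
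\sk
For the first, let $r,r'$ be the numbers of negative squares. The ratio of the discriminants is a square in every $\Q_{\ell}$, hence in $\Q$. This gives $r\equiv r'$ modulo $2$. The Hasse invariants agree at all finite places, hence at the real place by Hilbert reciprocity. This gives $r(r-1)/2\equiv r'(r'-1)/2$ modulo $2$. So $r\equiv r'$ modulo $4$. The ranks are equal, and Lemma~1.5 follows.
\msn
{\bf Remark~1.5.} If $n=2$, then $W$ is the orthogonal complement of the span of the $[D_j]$. Hence $\sign(U)$ is $\sign(Y)$ minus the signature of the matrix $(D_j\cdot D_k)$. Both terms are invariant under conjugation.

\bs\bs
\centerline{\bf 2. Proofs of the main theorems and propositions}
\bs\noindent
We first construct the comparison isomorphism, then the threefolds, and finally deduce Theorems~1 and 2.
\msn
{\bf 2.1.~Proof of Proposition~1.} Add the polarizations and the projectors onto the pure parts to the two families of tensors. Let $G,G'$ be the groups fixing these families, and $\nu,\nu'$ the cocharacters of 1.1. Call a $\C$-linear isomorphism $V_{\C}\to V'_{\C}$ {\it admissible} if it sends each $t_{\alpha}$ to $t'_{\alpha}$. We must find a real admissible isomorphism which sends $V^m$ to $V'^m$ for all $m$.
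\sk
Let $\beta$ be the given semilinear bijection. Then
$$\psi:=\beta\circ(1\otimes\si)^{-1}$$
is admissible. The cocharacter $\psi\circ{}^{\si}\nu\circ\psi^{-1}$ of $G'_{\C}$ has weight spaces $\beta(V^m)$, so it defines the filtration $V'^{\ges m}$. By Lemma~1.2b it is conjugate to $\nu'$ under $G'(\C)$. By Lemma~1.2a, ${}^{\si}\nu$ is conjugate to $\nu$ under $G(\C)$. Composing $\psi$ with suitable elements of these two groups, we get an admissible $\phi$ such that
$$\phi(V^m)=V'^m\qquad(m\in\Z).\leqno(2.1.1)$$
\sk
It remains to make $\phi$ real. Define $\ov\phi(x):=\ov{\phi(\ov x)}$. This is admissible, since the tensors are real. It satisfies (2.1.1), since $\ov{V^m}=V^{-m}$. Hence
$$a:=\ov\phi^{\,-1}\phi$$
belongs to $G(\C)$, preserves each $V^m$, and satisfies $\ov a=a^{-1}$. As $\ov\phi$ carries $Q,C$ to $Q',C'$, we have
$$\langle ax,y\rangle=Q\bigl(C\,\ov\phi^{\,-1}\phi x,\ov y\bigr)=Q'\bigl(C'\phi x,\ov{\phi y}\bigr)=\langle\phi x,\phi y\rangle'.\leqno(2.1.2)$$
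So $a$ is positive definite and self-adjoint. In particular it is diagonalizable with positive eigenvalues.
\sk
Let $b$ be the unique diagonalizable square root of $a$ with positive eigenvalues. It is a polynomial in $a$, so it preserves each $V^m$. On any tensor space, $b$ acts diagonalizably with positive eigenvalues, and its square acts as $a$. Thus $a$ and $b$ fix the same tensors, and $b\in G(\C)$. Finally $\ov b=b^{-1}$, since both are the positive square root of $a^{-1}$.
\sk
The isomorphism $u:=\phi\,b^{-1}$ is therefore admissible and satisfies (2.1.1). It is real, because
$$\ov u=\ov\phi\,b=\phi\,a^{-1}b=\phi\,b^{-1}=u.$$
Proposition~1 is proved.
\msn
{\bf 2.2.~Proof of Theorem~3.} Let $\mathcal P$ be the set of smooth connected closed subvarieties of the projective spaces $\PP^N$ ($N\ges0$). Polarize their cohomology by the hyperplane class, as in 1.3. For $X\in\mathcal P$, let $I_X$ be the compact set of linear isometries from $H^{\bu}(X,\R)$ onto $H^{\bu}(X^{\si},\R)$ for the Hodge metrics. Consider the following conditions on a point $(u_X)$ of $\prod_{X\in\mathcal P}I_X$:
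$$\begin{gathered}u_X(H^{p,q}(X))=H^{p,q}(X^{\si}),\qquad u_X(xy)=u_X(x)u_X(y),\\ u_X[Z]=[Z^{\si}],\qquad u_X\circ f^*=(f^{\si})^*\circ u_Y.\end{gathered}\leqno(2.2.1)$$
Here $Z$ runs over the algebraic cycles on $X$, and $f$ over the morphisms $X\to Y$. Each condition is closed and involves at most two varieties. By Tychonoff's theorem, it suffices to find, for any finite subset $\mathcal P_0\subset\mathcal P$, elements $u_X\in I_X$ ($X\in\mathcal P_0$) satisfying the conditions which involve only $\mathcal P_0$.
\sk
Put
$$V:=\bigoplus_{X\in\mathcal P_0}H^{\bu}(X,\Q),\qquad V':=\bigoplus_{X\in\mathcal P_0}H^{\bu}(X^{\si},\Q).$$
Take as the $t_{\alpha}$ the projectors onto the $H^j(X,\Q)$, the cup products, the cycle classes, and the pull-backs between members of $\mathcal P_0$. Take as the $t'_{\alpha}$ the corresponding tensors for the conjugate varieties, cycles and morphisms. All these are Hodge tensors. The direct sum of the maps (1.3.2) satisfies the hypothesis of Proposition~1.
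\sk
The isomorphism given by that proposition commutes with the projectors, so it is a direct sum of maps $u_X$. These satisfy (2.2.1). They preserve the polarizations and the Weil operators, so $u_X\in I_X$.
\sk
We thus obtain the $u_X$ for all $X\in\mathcal P$. They commute with isomorphisms, so they are defined for all smooth projective varieties by working on each connected component. They preserve the class of a point, hence integration. By Poincar\'e duality they commute with Gysin morphisms. Theorem~3 is proved.
\msn
{\bf 2.3.~Proof of Proposition~2.} Let $\mathcal O$ be the ring of integers of $R$, and $g:=\dim_{\Q}R=|T|$. Put
$$A:=\C^T/\Lambda,\qquad\Lambda:=\bigl\{\bigl(v(x)+i\,\ep(v)v(y)\bigr)_{v\in T}\ \big|\ x,y\in\mathcal O\bigr\}.$$
An element $b\in\mathcal O$ acts on $A$ by $z_v\mapsto v(b)z_v$. There is also the automorphism $\gamma:z_v\mapsto i\,\ep(v)z_v$, with $\gamma^2=-1$.
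\sk
Choose $\delta\in\mathcal O$ with $\sgn\,v(\delta)=\ep(v)$ for all $v$. The imaginary part of the positive Hermitian form $\sum_v|v(\delta)|\,z_v\ov{z'_v}$ takes on $\Lambda$ the integer values $\Tr\bigl(\delta(yx'-xy')\bigr)$. So $A$ is an abelian variety, and this form defines an ample class $\theta$. For $b\in\mathcal O$ set
$$\theta_b:=\tfrac12\bigl((1+b)^*\theta-\theta-b^*\theta\bigr)\in\NS(A)_{\Q}.\leqno(2.3.1)$$
Its Hermitian form is $\sum_vv(b)|v(\delta)|\,z_v\ov{z'_v}$. Hence $\theta_b$ is $\gamma$-invariant, it extends $\Q$-linearly to $b\in R$, and
$$\theta_{b^2}=b^*\theta\qquad(b\in\mathcal O).\leqno(2.3.2)$$
\sk
The group $\Gamma:=\langle\gamma\rangle\cong\Z/4$ acts freely outside the $2$-torsion points. A positive multiple of $\theta$ is the pull-back of a very ample class on $A/\Gamma$. Intersect $g-2\ges1$ general members of the corresponding linear system, and let $S\subset A$ be the inverse image. By the theorems of Bertini and Lefschetz, $S$ is a smooth connected surface on which $\Gamma$ acts freely, and $H^1(A)\to H^1(S)$ is an isomorphism. The class of $S$ is a positive multiple of $\theta^{g-2}$. The same statements hold after conjugation.
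\sk
Let $\gamma$ act on $E:=\C/\Z[i]$ by multiplication by $-i$, and put
$$X:=(S\times E)/\Gamma\longrightarrow S/\Gamma.$$
This morphism is smooth with connected fibers. For $a\in R$, define $b\in R$ by
$$b=\frac{\Tr(a)}{g-1}-a,\qquad\hbox{that is,}\qquad a=\Tr(b)-b.\leqno(2.3.3)$$
The invariant class $\theta_b|_S$ descends to $\NS(S/\Gamma)_{\Q}$. Let $\ell_a$ be its pull-back to $X$. For $a=1$ we have $b=1/(g-1)$, so $\ell_1$ comes from an ample class.
\sk
Now fix $\si$, and write $\ep_{\si}(v):=\ep(\si^{-1}v)$. The conjugates of the forms $dz_v$ give a basis $(\om_v)_{v\in T}$ of $H^0(A^{\si},\Omega^1)$, which we index so that
$$b^*\om_v=v(b)\,\om_v,\qquad\gamma^*\om_v=\si(i)\,\ep_{\si}(v)\,\om_v.\leqno(2.3.4)$$
A generator $\om_0$ of $H^0(E^{\si},\Omega^1)$ satisfies $\gamma^*\om_0=-\si(i)\,\om_0$.
\sk
Write $\theta^{\si}=i\sum c_{vw}\,\om_v\wedge\ov\om_w$. By (2.3.1), the coefficients of $\theta_b^{\si}$ are $c_{vw}(v(b)+w(b))/2$. The conjugate of (2.3.2) then reads
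$$c_{vw}\bigl(v(b)-w(b)\bigr)^2=0\qquad(b\in\mathcal O).$$
So $c_{vw}=0$ for $v\ne w$. Also $c_{vv}>0$, since $\theta^{\si}$ is ample. After rescaling the $\om_v$, we get
$$\theta_b^{\si}=\sum_{v\in T}v(b)\,\eta_v\qquad\hbox{with}\qquad\eta_v:=i\,\om_v\wedge\ov\om_v.$$
This extends linearly to $b\in R\otimes\R$. Using (2.3.3), we deduce
$$\eta_v\,\theta_b^{\si}\,(\theta^{\si})^{g-2}=(g-2)!\,\Bigl(\sum_{w\ne v}w(b)\Bigr)\prod_{w\in T}\eta_w=(g-2)!\;v(a)\prod_{w\in T}\eta_w.\leqno(2.3.5)$$
\sk
We compute the form $\int x^2\ell_a^{\si}$ on the covering $S^{\si}\times E^{\si}$, which only multiplies it by $4$. Put $\eta_0:=i\,\om_0\wedge\ov\om_0$. The K\"unneth formula gives
$$H^2(X^{\si},\R)=\Bigl(H^2(S^{\si},\R)^{\Gamma}\oplus\R\,\eta_0\Bigr)\oplus\Bigl(H^1(A^{\si},\R)\otimes H^1(E^{\si},\R)\Bigr)^{\Gamma}.$$
The two bracketed summands are orthogonal, since their products have odd degree on $E^{\si}$. On the first, the value of the form at $y+r\eta_0$ is a constant times $r\int_{S^{\si}}y\,\theta_b^{\si}$. This has signature $0$.
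\sk
By (2.3.4), the second is the direct sum over $v\in T$ of the real planes
$$\{z\xi_v+\ov{z\xi_v}\mid z\in\C\},\qquad\xi_v:=\begin{cases}\om_v\wedge\om_0&(\ep_{\si}(v)=1),\\ \om_v\wedge\ov\om_0&(\ep_{\si}(v)=-1).\end{cases}$$
Different planes are orthogonal, because $\theta_b^{\si}(\theta^{\si})^{g-2}$ is a polynomial in the $\eta_w$. In both cases
$$(z\xi_v+\ov{z\xi_v})^2=2\,\ep_{\si}(v)\,|z|^2\,\eta_v\eta_0.$$
By (2.3.5), the form on the plane indexed by $v$ is therefore a positive multiple of $\ep_{\si}(v)\,v(a)\,|z|^2$. Adding the signatures gives (4), and Proposition~2 is proved.
\msn
{\bf Remark~2.3.} Let $a\in R$. Multiplying $a$ by a positive integer, we may assume that $\ell_a$ is the class of a line bundle. Let $U$ be its total space, a smooth quasi-projective fourfold. The Thom isomorphism $H^2(X^{\si})\cong H^4_c(U^{\si})$ identifies the intersection form of $U^{\si}$ with $\int x^2\ell_a^{\si}$. So $\sign(U^{\si})$ is given by (4).
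\msn
{\bf 2.4.~Proofs of Theorem~1 and Corollary~1.} Assume (a). By Convention~(ii) we may replace $\si$ with $c\si$ in (b) and (d). So we may suppose that $\si(i)=i$, and Theorem~3 applies.
\sk
If $X$ is compact and $X_{\bu}\to X$ is as in 1.4, then $X_{\bu}^{\si}\to X^{\si}$ is a hypercovering of the same kind. The maps (3) form an isomorphism of cosimplicial algebras $H^{\bu}(X_{\bu},\R)\cong H^{\bu}(X_{\bu}^{\si},\R)$. Hence $\A(X)\simeq\A(X^{\si})$ by (1.4.1).
\sk
If $U=Y\setminus D$ is smooth quasi-projective, the maps $u_{D_I}$ form an isomorphism of differential graded algebras $M(Y,D)\cong M(Y^{\si},D^{\si})$. Hence $\A(U)\simeq\A(U^{\si})$ by (1.4.2). In even dimension, $u_Y$ preserves the intersection form and the subspace (1.5.1). We have proved (b) and (d). Clearly (b) implies (c).
\sk
Assume now that (a) fails. Choose a totally real number field $R\subset\R$ of degree $g\ges3$ which is not fixed pointwise by $\si$. Let $v_0\in T$ be the inclusion, so that $v_1:=\si v_0\ne v_0$. Let $\ep$ be $-1$ at $v_0$ and $1$ elsewhere. Then $\ep_{\si}$ is $-1$ exactly at $v_1$. Let $X$ be the threefold of Proposition~2. Applying Remark~2.3 to an element of $R$ with signs $\ep$, we get a fourfold with $\sign(U)=2g$ and $\sign(U^{\si})=2g-8$. So (d) fails.
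\sk
To disprove (c), choose $a\in R$ such that the $v(a)$ are distinct, $v_0(a)$ is the smallest of them, and $v_1(a)$ is not the largest. This is possible since $R$ is dense in $\R^T$ and $g\ges3$. Let
$$\Pi:=\R\,1+\R\,a\subset R\otimes\R.$$
Some element of $\Pi$ has signs $\ep$. No element has signs $\pm\ep_{\si}$, because $v_1(a)$ lies between two other values $v(a)$. By (4), we get
$$\max_{e\in\Pi}\,\Bigl|\,\sign\int_Xx^2\ell_e\Bigr|=2g>\max_{e\in\Pi}\,\Bigl|\,\sign\int_{X^{\si}}x^2\ell_e^{\si}\Bigr|.\leqno(2.4.1)$$
\sk
By the last assertion of Proposition~2 and Bertini's theorem, there are smooth connected divisors $D_1,D_2\subset X$ whose classes are positive multiples of $\ell_1$ and $\ell_{m+a}$, for some large integer $m$. These classes span $\{\ell_e\mid e\in\Pi\}$. Take distinct points $p_1,p_2\in\PP^4$, and let $Y$ be the blow-up of $X\times\PP^4$ along the disjoint subvarieties $Z_j:=D_j\times\{p_j\}$. It has dimension $7$. We show that the left-hand side of (2.4.1) is determined by the abstract graded algebra $H^{\bu}(Y,\R)$.
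\sk
Let $h$ be the hyperplane class of $\PP^4$, and $e_1,e_2$ the exceptional classes. An element of $H^2(Y,\R)$ is uniquely written as
$$w=y+rh+s_1e_1+s_2e_2\qquad\bigl(y\in H^2(X,\R),\ \ r,s_1,s_2\in\R\bigr).$$
Suppose $w^4=0$. Restricting to a general fiber $\PP^4$ of $Y\to X$ gives $r=0$. Restricting to a fiber $\PP^4$ of the exceptional divisor over $Z_j$ gives $s_j=0$. Conversely $y^4=0$, since $\dim X=3$. Hence
$$N:=\{w\mid w^4=0\}=H^2(X,\R).$$
The $Z_j$ have codimension $5$. So the direct image of $e_j^k$ on $X\times\PP^4$ is $0$ for $0<k<5$, and is $[Z_j]$ for $k=5$. Also $e_1e_2=0$. For $x\in N$, the projection formula gives $\int_Yx^3w^4=r^4\int_Xx^3$. Therefore
$$N':=\{w\mid x^3w^4=0\ \hbox{for all}\ x\in N\}=\{w\mid r=0\}.$$
For $x\in N$ and $w\in N'$, it gives
$$\int_Yx^2w^5=\int_Xx^2\bigl(s_1^5[D_1]+s_2^5[D_2]\bigr).\leqno(2.4.2)$$
\sk
The spaces $N,N'$ are defined by the graded algebra alone. The integral is determined by it up to a non-zero factor, which does not change the absolute value of a signature. By (2.4.2), the left-hand side of (2.4.1) is the largest absolute value of the signature of $x\mapsto\int_Yx^2w^5$ on $N$, as $w$ runs over $N'$. The same calculation for $Y^{\si}$ gives the right-hand side. So $H^{\bu}(Y,\R)$ and $H^{\bu}(Y^{\si},\R)$ are not isomorphic, and Theorem~1 is proved.
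\sk
For Corollary~1, let $\iota,\iota'$ agree on $k^{\rm tr}$. Identify $k$ with $\iota(k)$, so that $k^{\rm tr}=k\cap\Qtr$. Since $k$ is finitely generated, $\iota'$ extends to some $\rho\in\Aut(\C)$, which fixes $k^{\rm tr}$. The extension $\Qtr/\Q$ is Galois, so restriction gives an isomorphism
$${\rm Gal}(k\,\Qtr/k)\cong{\rm Gal}(\Qtr/k^{\rm tr}).$$
Hence some $\tau\in\Aut(\C/k)$ agrees with $\rho$ on $\Qtr$. Then $\si:=\rho\tau^{-1}$ extends $\iota'$ and satisfies (a). The assertions now follow from Theorem~1\,(b), (d) and Lemma~1.5.
\msn
{\bf 2.5.~Proof of Theorem~2.} Any $U$ is defined over a finitely generated subfield $k\subset\C$. So (2) implies (i) with $F=k^{\rm tr}$ by Corollary~1, and it implies (ii) by Lemma~1.5.
\sk
Conversely, let $s$ satisfy (i) and (ii), and assume first that $n=4$. Put $d:=[F:\Q]$, and let $v_0:F\to\R$ be the inclusion. We can write
$$s(\si)=s_0+8\,m(\si v_0)\qquad\hbox{with}\qquad s_0\in\Z,\quad m:\Hom(F,\R)\to\Z_{\ges0}.$$
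The expression (4) is additive over the factors of $R$, so we construct $(R,\ep,a)$ one factor at a time.
\sk
For each $u\in\Hom(F,\R)$, take $m(u)$ factors equal to $F$. On each of them, let $\ep$ be $-1$ exactly at $v_0$, and let $a$ be negative at $u$ and positive at the other embeddings. Such a factor contributes to (4)
$$2\sum_v(1-2\delta_{v,\si v_0})(1-2\delta_{v,u})=2d-8+8\,\delta_{\si v_0,u},\leqno(2.5.1)$$
where $\delta$ is the Kronecker symbol. The sum of these contributions is $s(\si)$ plus an integer independent of $\si$.
\sk
Next add at least three factors equal to $\Q$, with $\ep=1$ and $a=1$. Each contributes $2$. If there are enough of them, Remark~2.3 gives a fourfold $U_0$ with
$$\sign(U_0^{\si})=s(\si)+r\qquad(\si\in\Aut(\C))$$
for a constant $r\ges0$. Blowing up a point of a smooth fourfold adds an orthogonal summand $\langle-1\rangle$ to the intersection form. So the blow-up $U$ of $U_0$ at $r$ distinct points satisfies (2).
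\sk
For $n>4$, take $U\times\PP^{n-4}$. Its middle cohomology with compact supports is the sum of the spaces $H_c^{4+2j}(U)\otimes H^{n-4-2j}(\PP^{n-4})$. The intersection form pairs the term indexed by $j$ only with that indexed by $-j$. So only $j=0$ contributes to the signature, and it contributes $\sign(U)$. The same holds for every conjugate, and Theorem~2 is proved.
\msn
{\bf 2.6.~An example.} Take $R=\Q(\sqrt2)\times\Q(\sqrt2)$, $a=(\sqrt2,\sqrt2)$, and $\ep(v)=\sgn\,v(a)$. Then $A$ is an abelian fourfold, and $S$ is an intersection of two ample divisors in it. Each of the four terms $\ep(\si^{-1}v)\,\sgn\,v(a)$ in (4) equals $\si(\sqrt2)/\sqrt2$. The fourfold of Remark~2.3 therefore satisfies
$$\sign(U^{\si})=\begin{cases}\ \ 8&(\si(\sqrt2)=\sqrt2),\\-8&(\si(\sqrt2)=-\sqrt2).\end{cases}$$
All the $U^{\si}$ are isomorphic as schemes. So no formula in terms of invariants preserved by conjugation, such as the mixed Hodge numbers, can compute the signature of every smooth quasi-projective fourfold.

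\end{document}
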